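\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}

\title[The critical Casimir effect in the $O(\infty)$ model]{The critical Casimir effect in the three-dimensional $O(\infty)$ model with free surfaces}
\author{Claude}
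\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional spin $O(N)$ model in the limit $N\to\infty$, at its bulk critical temperature, in a slab of $L$ layers with free surfaces. We prove that the free energy per unit area satisfies
$$
F_L = f_b\,L + 2f_s + \kappa\,\Delta\, L^{-2} + o(L^{-2}) \qquad\text{as}\ L\to\infty \,,
$$
as predicted by Fisher and de Gennes. Here $\kappa$ is an explicit anisotropy factor. The amplitude $\Delta$ is strictly negative, is the same for all finite range ferromagnetic couplings within the layers, and is the value of an explicit variational problem for a one-dimensional Schr\"odinger operator. We also show that the force between the surfaces is attractive for every $L$ and we compute its asymptotics.
\end{abstract}

\maketitle

\section{\bf Introduction and main results}

\subsection{Setting of the problem}

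In 1978 Fisher and de Gennes \cite{FiGe} predicted that the two walls of a film at its bulk critical point interact through a long range force. In three dimensions their prediction is that the free energy per unit area of a film of thickness $L$ consists of a bulk term, two surface terms and a correction of order $L^{-2}$ with a universal coefficient. This coefficient is called the \emph{critical Casimir amplitude}. We refer to \cite{DaDi} for a survey.

Our goal is to prove this prediction for the $O(\infty)$ model with free surfaces. We work throughout under the following assumption on the couplings within a layer.

\begin{assumption}\label{ass}
The function $J:\Z^2\to[0,\infty)$ is even and $J(0)=0$. Its support is finite and generates the group $\Z^2$.
\end{assumption}

For sites $x=(x',n)$ and $y=(y',m)$ in $\Lambda=(\Z/R\Z)^2\times\{1,\dots,L\}$, with $R$ large, we put $\sJ_{xy}=J(x'-y')$ if $n=m$, $\sJ_{xy}=1$ if $x'=y'$ and $|n-m|=1$, and $\sJ_{xy}=0$ otherwise. With the uniform probability measure $\sigma$ on the unit sphere in $\R^N$, the partition function and the free energy are
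\begin{equation}\label{eq:defF}
Z = \int \exp\Big( \frac{N\beta}{2}\sum_{x,y\in\Lambda} \sJ_{xy}\, S_x\cdot S_y\Big) \prod_{x\in\Lambda} d\sigma(S_x) \,,
\qquad
F_L := -\lim_{R\to\infty}\lim_{N\to\infty} \frac{\ln Z}{N R^2} \,.
\end{equation}
Let $\mu$ be the image of the measure $(2\pi)^{-2}\,dp$ on $[-\pi,\pi]^2$ under the map
$$
p\mapsto \omega(p) := \sum_{x'\in\Z^2} J(x')\,(1-\cos p\cdot x') \,.
$$
The inverse temperature $\beta$ is always fixed at its bulk critical value, which is the diagonal of the lattice Green's function,
\begin{equation}\label{eq:beta}
\beta := \int g(\omega)\,d\mu(\omega) \,,\qquad g(\omega) := (\omega^2+4\omega)^{-1/2} \,.
\end{equation}

For translation invariant systems the limit $N\to\infty$ leads to the spherical model \cite{St,KaTh}; see \cite{ArKo} for a recent treatment. Knops \cite{Kn} observed that without translation invariance there is a separate constraint at each site. In a slab this takes the following form. For a real function $V$ on an interval $X\subset\Z$, let
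$$
(H_V u)_n := (2+V_n)\,u_n - u_{n+1}-u_{n-1}
$$
act in $\ell^2(X)$, with $u=0$ outside of $X$. If $H_V\geq 0$, we set
$$
G^V_\omega := (H_V+\omega)^{-1} \,,\qquad q_V(n) := \int G^V_\omega(n,n)\,d\mu(\omega) \,.
$$
For $X=\{1,\dots,L\}$ and $c_1:=\frac12\big(1+\ln\beta-2\beta-\beta\sum_{x'} J(x')\big)$ we define
$$
\cF_L[V] := \frac12\int \ln\det(H_V+\omega)\,d\mu(\omega) - \frac\beta2\sum_{n=1}^L V_n + c_1 L \,.
$$

\begin{prop}\label{prop:largeN}
The limits in \eqref{eq:defF} exist and $F_L=\max\{\cF_L[V]:\ H_V\geq 0\}$. The functional $\cF_L$ is strictly concave. Its maximizer $V^L$ satisfies $V^L_n=V^L_{L+1-n}$, $H_{V^L}>0$ and
\begin{equation}\label{eq:gap}
q_{V^L}(n) = \beta \qquad\text{for all}\ 1\leq n\leq L \,.
\end{equation}
\end{prop}

This is the usual starting point in the physics literature; see, e.g., \cite{DGHHRS2}. A proof is given in Appendix \ref{app:largeN}.

If the slab is closed up periodically, the maximizer is constant and the amplitude can be computed; it equals $-2\zeta(3)/(5\pi)$ \cite{Sa,Da}. With free surfaces, \eqref{eq:gap} is a system of $L$ coupled nonlinear equations. Bray and Moore \cite{BrMo} found that the continuum version of this system in a half-space is solved by $-1/(4z^2)$, the borderline potential in Hardy's inequality. For the slab no closed form solution is known. The problem was studied numerically in \cite{CoHuGr,DGHHRS1,DGHHRS2,DaBeRu}, and exact properties of the continuum equations were derived in \cite{DiRu,RuDi}. In two dimensions the analogous finite size correction is known rigorously, even for some non-integrable Ising models \cite{GiMa}. To our knowledge, the existence of the amplitude for the three-dimensional $O(\infty)$ model with free surfaces has not been proved before.

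\subsection{Main results}

Let $I_\nu$ and $K_\nu$ be the modified Bessel functions and put
$$
v_0(z) := -\frac{1}{4z^2} \,.
$$
Suppose that $v\in L^\infty_{\rm loc}((0,\frac12])$ coincides with $v_0$ in a neighborhood of $0$. For $s\geq 0$ we denote by $u_s$ the solution of
\begin{equation}\label{eq:ode}
u'' = (v+s^2)\,u
\end{equation}
which equals $\sqrt z\, I_0(sz)$ near $0$. Let $\cA$ be the set of all such $v$ for which $v\leq 0$ and $u_0$ is non-decreasing. For $v\in\cA$ we define
\begin{equation}\label{eq:defE}
\cE[v] := \frac{1}{4\pi}\int_0^\infty \Big( s\ln\big( 2\pi e^{-s}\, u_s(\tfrac12)\, u_s'(\tfrac12)\big) - \int_0^{1/2}(v-v_0)\,dz - \frac12 \Big)\,ds \,.
\end{equation}
The absolute convergence of this integral will be part of the proof. Finally, let
$$
\Delta := \sup_{v\in\cA}\cE[v] \,,\qquad
\kappa := \Big( \det \frac12\sum_{x'\in\Z^2} J(x')\, x'\otimes x' \Big)^{-1/2} .
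$$
Notice that $\Delta$ does not depend on $J$.

\begin{thm}\label{thm:main}
One has $-\infty<\Delta<0$, and there are constants $f_b$ and $f_s$ such that
\begin{equation}\label{eq:main}
\lim_{L\to\infty} L^2\,\big( F_L - f_b\,L - 2f_s\big) = \kappa\,\Delta \,.
\end{equation}
\end{thm}

Our second theorem concerns the Casimir force $-(F_{L+1}-F_L-f_b)$.

\begin{thm}\label{thm:force}
The sequence $F_{L+1}-F_L-f_b$, $L\geq1$, is strictly positive and non-increasing, and
$$
\lim_{L\to\infty} L^3\,\big(F_{L+1}-F_L-f_b\big) = -2\,\kappa\,\Delta \,.
$$
\end{thm}

\begin{example}
For the nearest neighbor model on $\Z^3$ one has $\kappa=1$. Taking $v=v_0$ in \eqref{eq:defE} gives
$$
\Delta \geq \frac1{2\pi}\int_0^\infty \Big( 2x\ln\big(\pi e^{-2x} I_0(x)\,(I_0(x)+2xI_1(x))\big) - \frac12\Big)\,dx \,.
$$
A rough numerical evaluation of the right side yields $-0.012$. This agrees well with the value $-0.0107734\ldots$ found in \cite{DGHHRS1,DGHHRS2} by solving the self-consistency equations numerically. Neither number is used below.
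\end{example}

\begin{rem}
The limit $N\to\infty$ is taken first, and we make no claim about finite $N$. Also, we only work at the critical temperature. The temperature dependent scaling function studied in \cite{DGHHRS2,DiRu} is not treated here, and we do not evaluate $\Delta$ in closed form.
\end{rem}

\subsection{Behavior of the maximizers}

The proof of Theorem \ref{thm:main} rests on the following description of $V^L$.

\begin{thm}\label{thm:max}
For every $n\geq1$ the limit $V^\infty_n:=\lim_{L\to\infty}V^L_n$ exists, and
\begin{equation}\label{eq:maxbounds}
-\pi^2 n^{-2}\leq V^L_n\leq V^\infty_n\leq 0 \qquad\text{for}\ 1\leq n\leq (L+1)/2 \,.
\end{equation}
Moreover, $n^2V_n^\infty\to-1/4$ as $n\to\infty$ and, with $C$ depending only on $J$,
\begin{equation}\label{eq:maxlayer}
\sum_{m=n}^{2n} \big(V^\infty_m-V^L_m\big) \leq C\, n^{1/2}L^{-3/2} \qquad\text{for}\ 1\leq n\leq L/16 \,.
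\end{equation}
\end{thm}

Let us explain the difficulty and the plan of the proof. The term that we are after has size $L^{-2}$, whereas the layers at distance about $n$ from a surface contribute an amount of order $n^{-2}$ to $F_L$. Thus every scale $n\ll L$ contributes more than the quantity to be computed. Knowing the limit of $V^L$ on the scale $L$, or even the leading behavior of $V^L$ on all scales, is therefore not enough.

We deal with this by never approximating the boundary layer. Our trial potentials coincide exactly with the (non-explicit) lattice potential $V^\infty$ on the first $\eps L$ layers. An exact expansion of $\cF_L$, in which the $n$-th term involves only the first $n$ layers, then shows that the boundary layer contributes to $f_s$ and to nothing else. This gives the lower bound (Section \ref{sec:lower}). For the upper bound we show that replacing $V^L$ by $V^\infty$ on the first $\eps L$ layers lowers $\cF_L$ by at most $C\eps L^{-2}$ (Section \ref{sec:upper}). The loss is quadratic in $V^\infty-V^L$, and this difference can be controlled because it has a sign.

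The sign comes from a Griffiths-type comparison principle, which we deduce in Section \ref{sec:apriori} from a theorem of Chen \cite{Ch} on inverse $M$-matrices. The same principle is used in Section \ref{sec:half} to show that $V^\infty$ has the behavior predicted in \cite{BrMo}. The monotonicity in Theorem \ref{thm:force} is a version of the reflection positivity argument for Casimir forces in \cite{KeKl,Ba}.

\subsection{Notation}

We write $\N=\{1,2,\ldots\}$. The variables $\omega\geq0$ and $\theta\geq 0$ are always related by
$$
2+\omega = 2\cosh\theta \,,\qquad\text{so that}\qquad g = (2\sinh\theta)^{-1} \,.
$$
On the support of $\mu$, $\theta$ is bounded and $\omega$ is comparable to $\theta^2$. The letters $C$ and $c$ denote positive constants which depend only on $J$ and on the parameter $b$ introduced in Section \ref{sec:half}.

By Assumption \ref{ass}, $\omega(p)$ vanishes only at $p=0$, where it has a non-degenerate minimum. Hence, near $\theta=0$, we have $d\mu=\frac{\kappa}{2\pi}(1+o(1))\,\theta\,d\theta$. By dominated convergence this has the following consequence. If $f_L\to f$ pointwise on $(0,\infty)$ and $|f_L(s)|\leq Cs^{-1}(1+s)^{-2}$, then
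\begin{equation}\label{eq:dc}
L^2\int f_L(L\theta)\,d\mu \to \frac{\kappa}{2\pi}\int_0^\infty f(s)\,s\,ds \,.
\end{equation}
The bound on $f_L$ alone implies that the left side is bounded.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf A priori bounds}\label{sec:apriori}

\subsection{Statement of the bounds}

\begin{prop}\label{prop:apriori}
For $L\leq L'$, $0\leq k\leq L'-L$ and $1\leq n\leq L$,
\begin{equation}\label{eq:mono}
V^L_n\leq V^{L'}_{n+k}\leq 0 \,.
\end{equation}
Moreover, $V^L_n\geq-\pi^2n^{-2}$ for $n\leq(L+1)/2$.
\end{prop}

In particular, $V^\infty$ exists, satisfies \eqref{eq:maxbounds} and is non-decreasing in $n$, and $H_{V^\infty}\geq0$ in $\ell^2(\N)$.

\subsection{A comparison principle}

An \emph{$M$-matrix} is an invertible matrix whose off-diagonal entries are non-positive and whose inverse has non-negative entries. We shall use the following theorem of Chen \cite{Ch}; see also \cite{DeMaSa}. \emph{If $(Q_{xy})$ is the inverse of an $M$-matrix, then so is $(Q_{xy}^2)$.}

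\begin{lem}\label{lem:comp}
Let $Y\subset Y'$ be finite sets and let $\sJ$ be a symmetric, irreducible matrix on $Y'$ with non-negative entries and zero diagonal. Let $D$ and $D'$ be diagonal matrices on $Y$ and $Y'$ such that $D-\sJ|_Y$ and $D'-\sJ$ are positive definite, and denote their inverses by $Q$ and $Q'$. If $Q_{xx}\leq Q'_{xx}$ for all $x\in Y$, then $Q_{xy}\leq Q'_{xy}$ for all $x,y\in Y$.
\end{lem}

\begin{proof}
We may assume that $Y=Y'$. Indeed, otherwise we replace $D$ by $D+\eps$, extend it by a large constant $T$ to $Y'\setminus Y$, and at the end let $T\to\infty$ and $\eps\to0$. Then $Q$ is the inverse of an $M$-matrix and all its entries are positive.

\emph{Step 1.} For each $q\in(0,\infty)^Y$ the strictly concave function $D\mapsto\ln\det(D-\sJ)-\sum_x q_xD_{xx}$ has exactly one critical point, and this point is characterized by $Q_{xx}=q_x$ for all $x$. The Hessian is $-P$, where $P_{xy}:=Q_{xy}^2$ is positive definite. Thus $Q$ is a smooth function of $q$. From $dQ=-Q\,(dD)\,Q$ we obtain
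$$
\frac{\partial Q_{xy}}{\partial q_z} = (P^{-1}f)_z \qquad\text{with}\qquad f_w := Q_{xw}Q_{yw} \,.
$$
It suffices to show that $P^{-1}f\geq0$.

\emph{Step 2.} Let $h=Q\xi$ with $\xi\geq0$. We claim that $P^{-1}h^2\geq0$, where the square is taken entrywise. For $\eps>0$,
$$
\begin{pmatrix} Q+\eps hh^T & h\\ h^T & \eps^{-1}\end{pmatrix}^{-1}
= \begin{pmatrix} Q^{-1} & -\eps\xi\\ -\eps\xi^T & \eps+\eps^2\xi^Th\end{pmatrix}
$$
is an $M$-matrix. By Chen's theorem, the inverse of the entrywise square of the matrix on the left has a last column of the form $(-\eta,a)$ with $\eta\geq0$ and $a>0$. This means that $P_\eps\eta=a\,h^2$, where $P_\eps$ is the entrywise square of $Q+\eps hh^T$. So $P_\eps^{-1}h^2\geq0$, and the claim follows as $\eps\to0$.

\emph{Step 3.} Given $z$, choose $\lambda>0$ with $\lambda Q_{xz}=\lambda^{-1}Q_{yz}$ and let $h_w:=\frac12(\lambda Q_{xw}+\lambda^{-1}Q_{yw})$. Then $f\leq h^2$, with equality at $z$. By Chen's theorem the off-diagonal entries of $P^{-1}$ are non-positive. Therefore $(P^{-1}f)_z\geq(P^{-1}h^2)_z\geq0$.
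\end{proof}

In the next statement $X'$ may also be a cycle, in which case $H_{V'}$ has periodic boundary conditions.

\begin{cor}\label{cor:comp}
Let $X\subset X'$ be finite intervals and let $V$, $V'$ be functions on $X$, $X'$ with $H_V>0$ and $H_{V'}>0$. Assume that $q_V\leq q_{V'}$ on $X$. Then for all $n\in X$ and $t\geq0$,
\begin{equation}\label{eq:laplacecomp}
\int e^{-t\omega}\,G^V_\omega(n,n)\,d\mu \leq \int e^{-t\omega}\,G^{V'}_\omega(n,n)\,d\mu \,.
\end{equation}
If, in addition, $q_V(n)=q_{V'}(n)$ for some $n\in X$, then $V_n\leq V'_n$ for this $n$.
\end{cor}

\begin{proof}
On $\Z^2\times X$ let $D$ be multiplication by $2+\sum J+V_n$. The inverse of $D-\sJ$ has the kernel
$$
Q((x',n),(y',m)) = (2\pi)^{-2}\int e^{ip\cdot(x'-y')}\,G^V_{\omega(p)}(n,m)\,dp \,.
$$
The corresponding kernel on $(\Z/R\Z)^2\times X$ is a Riemann sum for this integral. If $V$ is replaced by $V+\eps$, the inequality between the diagonals becomes strict, and so it holds on all large tori. Lemma \ref{lem:comp} and the limits $R\to\infty$, $\eps\to0$ give $Q\leq Q'$ pointwise. Since $e^{-t\omega(p)}$ has non-negative Fourier coefficients, this implies \eqref{eq:laplacecomp}. The last assertion follows from the identity
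$$
\Big(2+\sum J+V_n\Big)\,q_V(n) = 1+\sum_y \sJ_{xy}\,Q(x,y) \,,\qquad x=(0,n)\,,
$$
and the same identity for $V'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}

The first inequality in \eqref{eq:mono} follows from \eqref{eq:gap} and Corollary \ref{cor:comp}.

For the second one, consider a constant potential $\eps>0$ on a cycle of length $\ell$. The corresponding function $q$ is constant. It decreases from $\infty$ to $0$ as $\eps$ increases, because $\int\omega^{-1}d\mu=\infty$. So $q=\beta$ for a unique $\eps=\eps_\ell$. For fixed $\eps>0$ we have $q\to\int g(\omega+\eps)\,d\mu<\beta$ as $\ell\to\infty$, and therefore $\eps_\ell\to0$. By Corollary \ref{cor:comp}, $V^{L'}\leq\eps_\ell$ for all large $\ell$. Hence $V^{L'}\leq0$.

Finally, let $n\leq(L+1)/2$. By \eqref{eq:mono},
$$
V^L_n\geq V^{2n-1}_n\geq\max_{1\leq m\leq n}V^n_m \,.
$$
Since $H_{V^n}>0$, this maximum is larger than $-(2-2\cos\frac{\pi}{n+1})\geq-\pi^2n^{-2}$. \qed

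%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf The potential in the half-space}\label{sec:half}

\subsection{Statement of the asymptotics}

For $b>0$ let $\cV_b$ be the set of all $V:\N\to\R$ with
$$
-b\,n^{-2}\leq V_n\leq0 \qquad\text{and}\qquad H_V\geq0 \,,
$$
and let $\cV:=\bigcup_b\cV_b$. Given a potential $V$, we define $\varphi_n=\varphi_n(\omega)$ by
\begin{equation}\label{eq:rec}
\varphi_0=0\,,\quad\varphi_1=1\,,\quad \varphi_{n+1}+\varphi_{n-1}=(2+\omega+V_n)\,\varphi_n \,.
\end{equation}
Then $\varphi_{n+1}$ is the determinant of the restriction of $H_V+\omega$ to $\{1,\dots,n\}$. We abbreviate
$$
\psi_n:=\varphi_n(0) \,,\qquad \rho_n(\omega):=\varphi_{n+1}(\omega)/\varphi_n(\omega) \,.
$$
The condition $H_V\geq0$ in $\ell^2(\N)$ is equivalent to $\psi_n>0$ for all $n\geq1$.

\begin{prop}\label{prop:half}
The potential $V=V^\infty$ satisfies $q_V(n)=\beta$ for all $n\in\N$ and
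\begin{equation}\label{eq:halfexp}
\lim_{n\to\infty} n\,(\rho_n(0)-1) = \tfrac12 \,.
\end{equation}
\end{prop}

\subsection{Auxiliary facts}

\begin{lem}\label{lem:basic}
Let $V\in\cV_b$ and $n\in\N$. Then, for $\omega>0$,
\begin{gather}
1\leq\rho_n(0)\leq1+n^{-1} \,,\qquad 0\leq\rho_n(\omega)-\rho_n(0)\leq n\,\omega \,, \label{eq:rho}\\
g\,(1-e^{-2n\theta})\leq G^V_\omega(n,n)\leq\theta^{-1} \,. \label{eq:Grough}
\end{gather}
For $\omega>0$ in the support of $\mu$,
\begin{equation}\label{eq:Gfine}
\big|G^V_\omega(n,n)-g\big|\leq\frac{C}{\theta\,(1+n\theta)^2} \,.
\end{equation}
\end{lem}

\begin{proof}
Since $V\leq0$, the sequence $\psi$ is concave. As it is positive, it is non-decreasing, and $\psi_0=0$ gives $\rho_n(0)\leq1+n^{-1}$. The second part of \eqref{eq:rho} follows from
\begin{equation}\label{eq:wronski}
\varphi_{n+1}\psi_n-\varphi_n\psi_{n+1}=\omega\sum_{m=1}^n\varphi_m\psi_m \,,
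\end{equation}
which shows first that $\rho_n(\omega)\geq\rho_n(0)$, so that $\varphi$ is non-decreasing, and then the upper bound.

The lower bound in \eqref{eq:Grough} is the Green's function for $V=0$. For the upper bound, let $u=\psi f$ have finite support. Then
\begin{align*}
\langle u,(H_V+\omega)u\rangle
&=\sum_{m\geq1}\big(\psi_m\psi_{m+1}(f_{m+1}-f_m)^2+\omega\,\psi_m^2f_m^2\big)\\
&\geq\psi_n^2\sum_{m\geq n}\big((f_{m+1}-f_m)^2+\omega f_m^2\big)\geq(e^\theta-1)\,u_n^2 \,.
\end{align*}

If $n\theta$ is bounded, \eqref{eq:Gfine} follows from \eqref{eq:Grough}. Otherwise $n$ is large. We choose $\chi^2+\tilde\chi^2=1$ with $\chi_n=1$, with $\chi$ supported in $[n/2,3n/2]$ and with increments of $\chi$ and $\tilde\chi$ bounded by $C/n$. By the IMS localization formula and $H_V\geq0$ we have, for $\omega>Cn^{-2}$,
$$
\langle u,(H_V+\omega)u\rangle\geq\langle\chi u,(H_0+\omega-Cn^{-2})\chi u\rangle\geq u_n^2/g(\omega-Cn^{-2}) \,.
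$$
So $G^V_\omega(n,n)\leq g(\omega-Cn^{-2})$. Together with the lower bound in \eqref{eq:Grough}, this implies \eqref{eq:Gfine}.
\end{proof}

We shall pass to the continuum by means of the following elementary fact, which we call the \emph{scaling principle}. Consider potentials $V$, depending on $L$, for which the functions $z\mapsto L^2V_{\lceil Lz\rceil}$ are locally uniformly bounded and converge weak-$*$ to some $v$. Let $y$ solve the recursion in \eqref{eq:rec} with $\theta=s/L$, and let $y_L$ be the piecewise linear function with $y_L(n/L)=y_n$. If $y_L$ and $y_L'$ are bounded at one point, then, by Gronwall's inequality and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly, together with first derivatives, to a solution of \eqref{eq:ode}.

We apply this in particular to $\varphi$ and to the $\ell^2$ solution $\tilde\varphi$ normalized by $\varphi_{n+1}\tilde\varphi_n-\varphi_n\tilde\varphi_{n+1}=1$, so that $G^V_\omega(n,n)=\varphi_n\tilde\varphi_n$. Let $V\in\cV$ and $s>0$. By \eqref{eq:rho} and \eqref{eq:Grough}, the principle applies to $\varphi/\varphi_L$ and $\varphi_L\tilde\varphi/L$. Along a subsequence we obtain solutions $u$, $\tilde u$ of \eqref{eq:ode} on $(0,\infty)$ with
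\begin{equation}\label{eq:pair}
u'\tilde u-u\tilde u'=1 \,,\qquad u(z)\,\tilde u(z)=\lim L^{-1}G^V_\omega(\lceil Lz\rceil,\lceil Lz\rceil)\in[0,s^{-1}] \,.
\end{equation}

\begin{lem}\label{lem:bessel}
Let $|\nu|<\frac12$ and let $V\in\cV$ satisfy $n(\rho_n(0)-1)\to\frac12+\nu$. Then $L^2V_{\lceil Lz\rceil}\to(\nu^2-\frac14)z^{-2}$ locally weak-$*$ on $(0,\infty)$. For $s\geq0$ and $\theta=s/L$, the rescaled $\varphi/\varphi_L$ converges, with its derivative, to a multiple of $\sqrt z\,I_\nu(sz)$ (of $z^{1/2+\nu}$ if $s=0$). Moreover, for $s>0$,
\begin{equation}\label{eq:besselG}
\lim_{n\to\infty}n^{-1}G^V_\omega(n,n)\big|_{\theta=s/n}=I_\nu(s)K_\nu(s)
\qquad\text{and}\qquad
\lim_{n\to\infty}n\,(q_V(n)-\beta)=-\frac{\kappa\,\nu}{4\pi} \,.
\end{equation}
\end{lem}

\begin{proof}
By assumption the rescaled $\psi/\psi_L$ converges to $z^{1/2+\nu}$. Hence every weak-$*$ limit point of the potentials equals $(\nu^2-\frac14)z^{-2}$.

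Let $s>0$ and write $u=z^{1/2+\nu}f$. By \eqref{eq:rho}, $0\leq f'/f\leq s^2z$. The solution $\sqrt z\,I_\nu(sz)$ has the form $z^{1/2+\nu}f_0$ with an even entire function $f_0$. The Wronskian $z^{1+2\nu}(f'f_0-ff_0')$ is constant and tends to zero as $z\to0$. So $u$ is a multiple of $\sqrt z\,I_\nu(sz)$. Since $u\tilde u$ is bounded, $\tilde u$ is a multiple of $\sqrt z\,K_\nu(sz)$, and \eqref{eq:pair} gives $u\tilde u=zI_\nu(sz)K_\nu(sz)$.

Finally, by \eqref{eq:beta}, \eqref{eq:dc} and \eqref{eq:Gfine},
$$
n\,(q_V(n)-\beta)\to\frac{\kappa}{2\pi}\int_0^\infty\Big(sI_\nu(s)K_\nu(s)-\frac12\Big)ds \,.
$$
This integral is evaluated in \eqref{eq:besselint}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:half}}

We write $G^\infty:=G^{V^\infty}$ and $G^L:=G^{V^L}$, and we let $L=2M-1$ be odd.

\emph{Step 1.} We show that for all $n\in\N$ and $t\geq0$,
\begin{equation}\label{eq:nocond}
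\lim_{L\to\infty}\int e^{-t\omega}\,G^L_\omega(n,n)\,d\mu=\int e^{-t\omega}\,G^\infty_\omega(n,n)\,d\mu \,.
\end{equation}
For $t=0$ this is the assertion $q_{V^\infty}=\beta$.

For $\omega>0$ we have $G^L_\omega(n,n)\leq\omega^{-1}$, and $G^L_\omega(n,n)\to G^\infty_\omega(n,n)$ by strong resolvent convergence. So we only need to control small $\omega$. For any potential, let $G^D$ denote the Green's function of the restriction to $\{1,\dots,M-1\}$. Then, for $n<M$,
\begin{equation}\label{eq:split}
G_\omega(n,n)=G^D_\omega(n,n)+(\varphi_n/\varphi_M)^2\,G_\omega(M,M) \,.
\end{equation}
We apply this to $V^L$. The potential that equals $V^L$ on $\{1,\dots,M-1\}$ and vanishes elsewhere belongs to $\cV_{\pi^2}$. Indeed, its solution $\psi$ is concave and positive up to $M$, it satisfies $\psi_M>\psi_{M-1}$ by the symmetry of $V^L$ and $H_{V^L}>0$ (see \eqref{eq:det} below), and it is linear afterwards. Lemma \ref{lem:basic} now gives $G^D_\omega(n,n)\leq\theta^{-1}$ and $\varphi_n\leq\varphi_M$.

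Since $V^L\leq0$, we have $G^L_\omega(M,M)\geq g\tanh(M\theta)$. Thus, by \eqref{eq:gap}, for $\delta>0$,
$$
\int_{\{\theta<\delta\}}G^L_\omega(n,n)\,d\mu\leq C\delta+\beta-\int_{\{\theta\geq\delta\}}g\tanh(M\theta)\,d\mu \,.
$$
As $M\to\infty$, the right side tends to a number bounded by $C\delta$. This proves \eqref{eq:nocond}.

\emph{Step 2.} We compare with two explicit potentials. For $0<|\nu|<\frac12$, let $U^\nu$ be the potential for which $\psi_n=n^{1/2+\nu}$. This sequence is concave, so $U^\nu\in\cV$. By Lemma \ref{lem:bessel} there is an $n_0\geq1$ such that $q_{U^\nu}(n)-\beta$ has the sign of $-\nu$ for all $n>n_0$.

Let $\nu<0$. Given $L$, the restriction of $U^\nu$ to a sufficiently long interval $\{1,\dots,L'\}$ satisfies $q>\beta$ on $\{n_0+1,\dots,n_0+L\}$, by monotone convergence. Corollary \ref{cor:comp} and Step 1 give
\begin{equation}\label{eq:super}
\int e^{-t\omega}\,G^\infty_\omega(n,n)\,d\mu\leq\int e^{-t\omega}\,G^{U^\nu}_\omega(n+n_0,n+n_0)\,d\mu \,.
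\end{equation}

Let $\nu>0$ and put $\hat U_n:=U^\nu_{n+n_0}$ for $n\in\N$. Then $\hat U\in\cV$, and its restriction to any interval $\{1,\dots,L\}$ satisfies $q<\beta$. In the same way we obtain
\begin{equation}\label{eq:sub}
\int e^{-t\omega}\,G^\infty_\omega(n,n)\,d\mu\geq\int e^{-t\omega}\,G^{\hat U}_\omega(n,n)\,d\mu \,.
\end{equation}
The solution at $\omega=0$ for $\hat U$ is a multiple of
$$
(n+n_0)^{1/2+\nu}\sum_{m=n_0}^{n+n_0-1}\big(m(m+1)\big)^{-1/2-\nu} \,.
$$
Since $\nu>0$, the potential $\hat U$ satisfies the assumption of Lemma \ref{lem:bessel} with the same $\nu$.

\emph{Step 3.} The functions $k_n(s):=n^{-1}G^\infty_\omega(n,n)|_{\theta=s/n}$ are decreasing and bounded by $s^{-1}$. By Helly's theorem every subsequence has a further subsequence which converges pointwise to some $k$. We take $t=\tau n^2$ with $\tau>0$ in \eqref{eq:super} and \eqref{eq:sub}, multiply by $n$, and use \eqref{eq:dc} and \eqref{eq:besselG}. Letting $\nu\to0$ afterwards, we find
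$$
\int_0^\infty e^{-\tau s^2}k(s)\,s\,ds=\int_0^\infty e^{-\tau s^2}I_0(s)K_0(s)\,s\,ds\qquad\text{for all}\ \tau>0 \,.
$$
By uniqueness of the Laplace transform and monotonicity, $k_n\to I_0K_0$ locally uniformly on $(0,\infty)$.

Therefore any pair $u,\tilde u$ in \eqref{eq:pair} for $V=V^\infty$ satisfies $u\tilde u=zI_0(sz)K_0(sz)$. Since
$$
\frac{u'}{u}=\frac{1+(u\tilde u)'}{2u\tilde u} \,,
$$
$u$ is a multiple of $\sqrt z\,I_0(sz)$. Thus $n(\rho_n-1)\to\frac12+sI_1(s)/I_0(s)$ for $\theta=s/n$. Using \eqref{eq:rho} and letting $s\to0$ we obtain \eqref{eq:halfexp}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf Lower bound on $F_L$}\label{sec:lower}

\subsection{Statement of the bound}

In this section $L=2M-1$ is odd. We call a potential $W$ on $\{1,\dots,L\}$ \emph{admissible} if $W_n=W_{L+1-n}$, $H_W\geq0$ and $-bn^{-2}\leq W_n\leq0$ for $n\leq M$. When we consider sequences of admissible potentials, $b$ is independent of $L$. The constants $f_b$ and $f_s$ are defined in \eqref{eq:fb} and \eqref{eq:fs} below, and we set
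$$
E_L:=F_L-f_bL-2f_s \,.
$$

\begin{prop}\label{prop:limit}
Let $0<\eps<\frac12$. For a sequence of odd $L\to\infty$, let $W=W^L$ be admissible with $W_n=V^\infty_n$ for $n\leq\eps L$. Assume that $L^2W_{\lceil Lz\rceil}\to v$ weak-$*$ in $L^\infty(\eps,\frac12)$, and extend $v$ by $v_0$ to $(0,\eps]$. Then $v\in\cA$, the integral \eqref{eq:defE} converges absolutely, and
$$
L^2\big(\cF_L[W]-f_bL-2f_s\big)\to\kappa\,\cE[v] \,.
$$
\end{prop}

\begin{cor}\label{cor:lower}
Along odd $L$ one has $\liminf L^2E_L\geq\kappa\Delta$.
\end{cor}

The proofs are given at the end of this section.

\subsection{An exact expansion}

For $V\in\cV$ we introduce
$$
\gamma_n:=\frac{1}{\rho_n-e^{-\theta}} \,,\qquad t_n:=g\,|V_n|-\ln\big(1+|V_n|\,\gamma_n\big) \,,\qquad \Phi[V]:=\sum_{n\in\N}\int t_n\,d\mu \,.
$$
The number $t_n$ depends only on $V_1,\dots,V_n$ and $\omega$. Moreover, $\gamma_n$ is the value at $(n,n)$ of the Green's function of the potential $V1_{\{1,\dots,n\}}$, which belongs to $\cV_b$ if $V$ does. So $\gamma_n$ obeys the bounds \eqref{eq:Grough} and \eqref{eq:Gfine}. Since $0\leq x-\ln(1+x)\leq\min\{x,x^2\}$ for $x\geq0$, we infer that
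\begin{equation}\label{eq:tn}
|t_n|\leq\frac{C}{n^2\,\theta\,(1+n\theta)^2} \,,\qquad \int|t_n|\,d\mu\leq Cn^{-3} \,.
\end{equation}
In particular, $\Phi$ is well defined and is continuous on $\cV_b$ with respect to pointwise convergence.

For a symmetric potential $W$ on $\{1,\dots,L\}$, taking the Schur complement with respect to the middle site gives
\begin{equation}\label{eq:det}
\det(H_W+\omega)=2A\,\varphi_M^2 \,,\qquad A=A(\omega):=\frac{2+\omega+W_M}{2}-\frac{\varphi_{M-1}}{\varphi_M} \,.
\end{equation}
Thus $H_W\geq0$ if and only if $\psi_1,\dots,\psi_M>0$ and $A(0)\geq0$. For admissible $W$ we define $\widetilde W$ on $\N$ by
$$
\widetilde W_n=W_n\ \ (n<M)\,,\qquad \widetilde W_M=\tfrac12W_M\,,\qquad\widetilde W_n=0\ \ (n>M)\,.
$$
For this potential $\rho_M=A+\cosh\theta$. In particular $\rho_M(0)\geq1$, and therefore $\widetilde W\in\cV_b$. We put
$$
r:=\frac{\sinh\theta-A}{\sinh\theta+A}=\frac{\gamma_M}{g}-1 \,,\qquad \cR[W]:=\frac12\int\ln(1-r^2)\,d\mu \,,
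$$
where $\gamma_M$ refers to $\widetilde W$, and
\begin{equation}\label{eq:fb}
f_b:=c_1+\frac12\int\theta\,d\mu \,,\qquad c_0:=\frac12\int\big(\theta-\ln(2\sinh\theta)\big)\,d\mu \,.
\end{equation}

\begin{lem}\label{lem:expansion}
For admissible $W$,
\begin{equation}\label{eq:expansion}
\cF_L[W]=f_bL+c_0+\Phi[\widetilde W]+\cR[W] \,.
\end{equation}
Moreover,
\begin{equation}\label{eq:rbound}
0\leq-\ln(1-r^2)\leq\frac{C}{M\theta\,(1+M\theta)^2} \,,\qquad -CL^{-2}\leq\cR[W]\leq0 \,.
\end{equation}
\end{lem}

\begin{proof}
For the potential $\widetilde W$ let $j_n:=(\varphi_{n+1}-e^{-\theta}\varphi_n)\,e^{-n\theta}$. Then $j_0=1$ and, by \eqref{eq:rec},
$$
j_n-j_{n-1}=\widetilde W_n\,\varphi_n\,e^{-n\theta}=\widetilde W_n\,\gamma_n\,j_n \,.
$$
Hence $\ln j_M=-\sum_{n\leq M}\ln(1+|\widetilde W_n|\gamma_n)$. On the other hand, $j_M=\varphi_Me^{-M\theta}(A+\sinh\theta)$. Inserting this into \eqref{eq:det} we find
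$$
\ln\det(H_W+\omega)=2\ln j_M+(L+1)\,\theta-\ln(2\sinh\theta)+\ln(1-r^2) \,.
$$
Since $\sum_nW_n=2\sum_n\widetilde W_n$ and $\beta=\int g\,d\mu$, this gives \eqref{eq:expansion}.

By \eqref{eq:Gfine}, $|r|\leq C(1+M\theta)^{-2}$, which proves the first part of \eqref{eq:rbound} for large $M\theta$. Now let $M\theta$ be bounded. By \eqref{eq:Grough}, $1+r\geq1-e^{-2M\theta}\geq cM\theta$. By \eqref{eq:wronski},
$$
A(\omega)-A(0)=\omega\Big(\frac12+\sum_{m<M}\frac{\varphi_m\psi_m}{\varphi_M\psi_M}\Big) \,.
$$
By \eqref{eq:rho} the terms with $m\geq M/2$ are bounded away from zero. So $A\geq cM\theta^2$, and therefore $1-r=2A/(A+\sinh\theta)\geq cM\theta$. This proves the first part of \eqref{eq:rbound}, and the second part follows by integration.
\end{proof}

\subsection{The surface free energy}

We define
\begin{equation}\label{eq:fs}
2f_s:=c_0+\Phi[V^\infty] \,.
\end{equation}

\begin{lem}\label{lem:surface}
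One has $\Phi[V]\leq\Phi[V^\infty]$ for all $V\in\cV$.
\end{lem}

\begin{proof}
Let $W$ be the symmetric potential which agrees with $V$ on $\{1,\dots,M\}$. It is admissible, since $A(0)=(\psi_{M+1}-\psi_{M-1})/(2\psi_M)\geq0$. By Lemma \ref{lem:expansion} and $\cF_L[W]\leq\cF_L[V^L]$,
$$
\Phi[\widetilde W]-CL^{-2}\leq\Phi[\widetilde{V^L}] \,.
$$
As $L\to\infty$, the left side tends to $\Phi[V]$ and the right side to $\Phi[V^\infty]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}

The terms $t_n$ for $\widetilde W$ and for $V^\infty$ coincide for $n\leq\eps L$. Thus, by \eqref{eq:expansion} and \eqref{eq:fs},
$$
\cF_L[W]-f_bL-2f_s=\int f_L(L\theta)\,d\mu \,,\qquad f_L:=\sum_{n>\eps L}\big(t_n[\widetilde W]-t_n[V^\infty]\big)+\frac12\ln(1-r^2) \,.
$$
By \eqref{eq:tn} and \eqref{eq:rbound}, $|f_L(s)|\leq C_\eps\,s^{-1}(1+s)^{-2}$ on the relevant range of $s$. In view of \eqref{eq:dc}, it remains to find the pointwise limit of $f_L$.

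Let $\theta=s/L$. By Proposition \ref{prop:half} and Lemma \ref{lem:bessel} with $\nu=0$, the rescaled solution $\varphi/\varphi_{\lfloor\eps L\rfloor}$ for $\widetilde W$ converges on $(0,\eps)$ to a multiple of $\sqrt z\,I_0(sz)$. By the scaling principle it converges on all of $(0,\frac12]$ to the same multiple of $u_s$. For $s=0$ we conclude that $u_0$ is non-decreasing, so $v\in\cA$.

For $s>0$ let $\alpha:=u_s'/u_s$, and let $\alpha_0$ be the corresponding function for $v_0$ on $(0,\infty)$. Then, locally uniformly in $z=n/L$,
$$
L^{-1}\gamma_n\to\frac1{\alpha+s} \,,\qquad L\,t_n=L^2\widetilde W_n\Big(\frac{1}{\alpha+s}-\frac1{2s}\Big)+o(1) \,,
$$
and similarly for $V^\infty$. The sum of $|t_n[V^\infty]|$ over $n>TL$ is at most $C/(Ts)$. Finally, $LA\to\alpha(\frac12)$, which is positive by the bound $A\geq cM\theta^2$ from the proof of Lemma \ref{lem:expansion}. Therefore $f_L(s)$ converges to
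\begin{equation}\label{eq:flimit}
\begin{split}
f(s):={}&\int_\eps^{1/2}v\,\Big(\frac1{\alpha+s}-\frac1{2s}\Big)dz-\int_\eps^\infty v_0\,\Big(\frac1{\alpha_0+s}-\frac1{2s}\Big)dz\\
&+\frac12\ln\frac{4s\,\alpha(\frac12)}{(\alpha(\frac12)+s)^2} \,.
\end{split}
\end{equation}
We check in Appendix \ref{app:comp} that $2sf(s)$ is the integrand in \eqref{eq:defE}. The proposition now follows from \eqref{eq:dc}. \qed

\subsection{Proof of Corollary \ref{cor:lower}}

Let $v\in\cA$ and choose $0<\eps<\frac12$ with $v=v_0$ on $(0,\eps]$. For $0<\tau<1$, let $v^\tau$ be obtained by multiplying $v$ by $1-\tau$ on $(\eps,\frac12]$. By Sturm's comparison theorem, the solution $u_0$ for $v^\tau$ is positive and has a strictly positive derivative at $\frac12$. (If $v$ vanishes on $(\eps,\frac12)$, this is clear directly.)

We extend $v^\tau$ by zero beyond $\frac12$ and define a symmetric potential by
$$
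W_n:=V^\infty_n\ \ (n\leq\eps L)\,,\qquad W_n:=L^{-1}\int_{(n-1)/L}^{n/L}v^\tau\,dz\ \ (\eps L<n\leq M)\,.
$$
By the scaling principle with $s=0$, we have $\psi_1,\dots,\psi_M>0$ and $A(0)>0$ for large $L$. So $W$ is admissible, with a constant $b$ that depends only on $v$. We can thus let $\tau=\tau_L$ tend to zero so slowly that $W$ is admissible for all large $L$. Proposition \ref{prop:limit} shows that $\cE[v]$ is well defined and that $\liminf L^2E_L\geq\kappa\,\cE[v]$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf Upper bound on $F_L$}\label{sec:upper}

\subsection{Replacing the boundary layer}

Let $L=2M-1$ and $0<\eps\leq\frac18$. We denote by $V^{L,\eps}$ the symmetric potential which equals $V^\infty_n$ for $n\leq\eps L$ and $V^L_n$ for $\eps L<n\leq M$. Since $V^L\leq V^{L,\eps}\leq0$, it is admissible and $H_{V^{L,\eps}}>0$.

\begin{prop}\label{prop:layer}
With a constant $C$ independent of $\eps$ and $L$,
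$$
F_L\leq\cF_L[V^{L,\eps}]+C\,\eps\,L^{-2} \,.
$$
Moreover, the bound in \eqref{eq:maxlayer} holds for $n\leq L/8$.
\end{prop}

\begin{proof}
Let $G^D$ be the Green's function of the restriction of $V^\infty$ to $\{1,\dots,M-1\}$. We set
$$
w(n):=\beta-\int G^D_\omega(n,n)\,d\mu \,,\qquad\delta_n:=V^\infty_n-V^L_n\geq0 \,.
$$

\emph{Step 1.} We show that
\begin{equation}\label{eq:w}
0\leq w(n)\leq C\,n^{1/2}M^{-3/2}\qquad\text{for}\ n\leq M/2 \,.
\end{equation}
By Proposition \ref{prop:half} and \eqref{eq:split},
$$
w(n)=\int(\varphi_n/\varphi_M)^2\,G^\infty_\omega(M,M)\,d\mu \,,
$$
where $\varphi$ refers to $V^\infty$. Let $M':=\lceil M/2\rceil$. By \eqref{eq:rho} and \eqref{eq:halfexp},
$$
\varphi_n/\varphi_{M'}\leq\psi_n/\psi_{M'}\leq C\,(n/M)^{1/4} \,.
$$
If $m\theta$ is large, then $\gamma_m\leq\frac43g$ by \eqref{eq:Gfine}, and so $\rho_m=e^{-\theta}+\gamma_m^{-1}\geq1+\theta/2$. Since always $\rho_m\geq1$, we obtain $\varphi_{M'}/\varphi_M\leq Ce^{-cM\theta}$. Together with $G^\infty_\omega(M,M)\leq\theta^{-1}$, this proves \eqref{eq:w}.

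\emph{Step 2.} We show that
\begin{equation}\label{eq:delta}
\sum_{m=n}^{2n}\delta_m\leq C\,w(n)\qquad\text{for}\ n\leq M/4 \,.
\end{equation}
Let $\hat G^D$ be the Green's function of the restriction of $V^L$ to $\{1,\dots,M-1\}$. Since $\delta\geq0$, we have $\hat G^D\geq G^D$ pointwise. Thus, by the resolvent identity,
$$
G^{V^L}_\omega(n,n)\geq\hat G^D_\omega(n,n)\geq G^D_\omega(n,n)+\sum_{m<M}\delta_m\,G^D_\omega(n,m)^2 \,.
$$
Integrating and using \eqref{eq:gap} we find
$$
\sum_{m<M}\delta_m\int G^D_\omega(n,m)^2\,d\mu\leq w(n) \,.
$$
Since $V^\infty\leq0$, we have, for $n\leq m\leq2n\leq M/2$ and $\theta\leq1/n$,
$$
G^D_\omega(n,m)\geq\frac{\sinh(n\theta)\,\sinh((M-m)\theta)}{\sinh\theta\,\sinh(M\theta)}\geq c\,n \,.
$$
As $\mu(\{\theta\leq1/n\})\geq cn^{-2}$, this proves \eqref{eq:delta}. Together with \eqref{eq:w}, it gives the second assertion of the proposition.

\emph{Step 3.} On $\{1,\dots,M-1\}$ we have $V^{L,\eps}\leq V^\infty$, and therefore $q_{V^{L,\eps}}(n)\geq\beta-w(n)$. The gradient of $\cF_L$ at $V$ is $\frac12(q_V-\beta)$. By concavity and symmetry,
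$$
\cF_L[V^L]-\cF_L[V^{L,\eps}]\leq\sum_{n\leq\eps L}\delta_n\,\big(\beta-q_{V^{L,\eps}}(n)\big)\leq\sum_{n\leq\eps L}\delta_n\,w(n) \,.
$$
We split the last sum into dyadic blocks. By \eqref{eq:w} and \eqref{eq:delta} it is at most
$$
C\sum_{2^k\leq\eps L}2^kM^{-3}\leq C\,\eps\,L^{-2} \,.
$$
This is the claimed bound.
\end{proof}

\subsection{Concavity in the thickness}

\begin{lem}\label{lem:concave}
For all $L\geq2$ one has $2F_L\geq F_{L-1}+F_{L+1}$.
\end{lem}

\begin{proof}
We glue one half of $V:=V^{L-1}$ to one half of $V':=V^{L+1}$. Quantities that refer to $V'$ carry a prime.

If $L-1=2M-1$, let
$$
W:=\big(V_1,\dots,V_{M-1},\tfrac12(V_M+V'_{M+1}),V'_M,\dots,V'_1\big) \,.
$$
Then $\det(H_W+\omega)=\varphi_M\,\varphi'_{M+1}\,(A+A')$, while the determinants for $V$ and $V'$ are $2A\varphi_M^2$ and $2A'(\varphi'_{M+1})^2$.

If $L-1=2M$, let $W:=(V_1,\dots,V_M,V'_{M+1},\dots,V'_1)$. Then $\det(H_W+\omega)=\varphi_{M+1}\varphi'_{M+2}-\varphi_M\varphi'_{M+1}$, while the determinants for $V$ and $V'$ are $\varphi_{M+1}^2-\varphi_M^2$ and $(\varphi'_{M+2})^2-(\varphi'_{M+1})^2$.

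In both cases, for all $\omega\geq0$,
$$
\det(H_W+\omega)\geq\big(\det(H_V+\omega)\,\det(H_{V'}+\omega)\big)^{1/2}>0 \,.
$$
In particular $H_W>0$. Since $2\sum W_n=\sum V_n+\sum V'_n$, we conclude that $2\cF_L[W]\geq F_{L-1}+F_{L+1}$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1.} Fix $0<\eps\leq\frac18$ and take a sequence of odd $L$ along which $L^2E_L$ tends to its upper limit over odd $L$. By \eqref{eq:maxbounds} we may assume that $L^2V^L_{\lceil Lz\rceil}$ converges weak-$*$ in $L^\infty(\eps,\frac12)$. By Propositions \ref{prop:layer} and \ref{prop:limit}, there is a $v\in\cA$ with
$$
\lim L^2E_L\leq\kappa\,\cE[v]+C\eps\leq\kappa\Delta+C\eps \,.
$$
Letting $\eps\to0$ and recalling Corollary \ref{cor:lower}, we obtain $L^2E_L\to\kappa\Delta$ along odd $L$. Since $v_0\in\cA$, we have $\Delta>-\infty$.

\emph{Step 2.} We show that $\Delta<0$. By Lemmas \ref{lem:expansion} and \ref{lem:surface}, $E_L\leq\cR[V^L]$ for odd $L$. Let $W$ be the symmetric potential which agrees with $V^\infty$ on $\{1,\dots,M\}$. Since $V^L\leq W$ and since $\gamma_M$ is a Green's function, we have $r[V^L]\geq r[W]$. For $\theta=s/L$, Lemma \ref{lem:bessel} gives
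$$
r[W]\to r_0(s):=\frac{s-\alpha_0(\frac12)}{s+\alpha_0(\frac12)} \,,\qquad\alpha_0(\tfrac12)=1+s\,\frac{I_1(s/2)}{I_0(s/2)}=s-\frac1{2s}+O(s^{-2})
$$
as $s\to\infty$. So $r_0(s)>0$ for large $s$. By \eqref{eq:dc} and \eqref{eq:rbound},
$$
\Delta\leq\frac1{4\pi}\int_0^\infty s\ln\big(1-\max\{r_0(s),0\}^2\big)\,ds<0 \,.
$$

\emph{Step 3.} By Lemma \ref{lem:concave} the sequence $(E_L)$ is concave, and it tends to zero along odd $L$. Hence it is non-decreasing. Thus $E_{L-1}\leq E_L\leq E_{L+1}$, which extends \eqref{eq:main} to even $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:force}]
By Lemma \ref{lem:concave}, $d_L:=E_{L+1}-E_L=F_{L+1}-F_L-f_b$ is non-increasing. So for $1\leq k<L$,
$$
\frac{E_{L+k}-E_L}{k}\leq d_L\leq\frac{E_L-E_{L-k}}{k} \,.
$$
We take $k=\lfloor\tau L\rfloor$, use \eqref{eq:main} and let $L\to\infty$ and then $\tau\to0$. This gives $L^3d_L\to-2\kappa\Delta>0$. In particular $d_L>0$ for large $L$, and by monotonicity for all $L$.
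\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The bounds \eqref{eq:maxbounds} are contained in Proposition \ref{prop:apriori}. By Proposition \ref{prop:half} and Lemma \ref{lem:bessel}, $L^2V^\infty_{\lceil Lz\rceil}\to v_0$ locally weak-$*$. Since $V^\infty$ is monotone, this implies $n^2V^\infty_n\to-\frac14$. For odd $L$, \eqref{eq:maxlayer} is part of Proposition \ref{prop:layer}. For even $L$ it follows from $V^L_n\geq V^{L-1}_n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Some computations}\label{app:comp}

\subsection{An integral of Bessel functions}

For $0\leq|\nu|<\frac12$,
\begin{equation}\label{eq:besselint}
\int_0^\infty\Big(sI_\nu(s)K_\nu(s)-\frac12\Big)ds=-\frac\nu2 \,.
\end{equation}
Indeed, by the modified Bessel equation,
$$
B(s):=\tfrac12\big((s^2+\nu^2)\,I_\nu K_\nu-s^2I_\nu'K_\nu'\big)
$$
satisfies $B'=sI_\nu K_\nu$. The standard asymptotics of $I_\nu$ and $K_\nu$ give $B(s)=s/2+o(1)$ as $s\to\infty$. As $s\to0$ they give $B(s)\to\nu/2$. Here, for $\nu<0$, the terms of order $s^{2\nu}$ in the two summands cancel.

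\subsection{The function \eqref{eq:flimit}}

If $u$ solves \eqref{eq:ode} and $\alpha=u'/u$, then
$$
\frac{d}{dz}\ln\big((u'+su)\,e^{-sz}\big)=\frac{v}{\alpha+s} \,.
$$
For $u=\sqrt z\,I_0(sz)$ we have $(u'+su)e^{-sz}\to\sqrt{2s/\pi}$ as $z\to\infty$. The solutions for $v$ and $v_0$ have the same Cauchy data at $z=\eps$, and $\int_{1/2}^\infty v_0\,dz=-\frac12$. Therefore, with $u_s$ and $\alpha$ evaluated at $\frac12$,
\begin{align*}
2sf(s)&=s\ln\Big(\frac{\pi}{2s}\,u_s^2\,(\alpha+s)^2e^{-s}\cdot\frac{4s\alpha}{(\alpha+s)^2}\Big)-\int_0^{1/2}(v-v_0)\,dz-\frac12\\
&=s\ln\big(2\pi e^{-s}u_su_s'\big)-\int_0^{1/2}(v-v_0)\,dz-\frac12 \,.
\end{align*}

\section{Proof of Proposition \ref{prop:largeN}}\label{app:largeN}

\emph{Step 1.} We compute the limit $N\to\infty$. For $N>|\Lambda|$, the Gram matrix $\Gamma=(S_x\cdot S_y)$ of independent uniformly distributed unit vectors has a density proportional to $(\det\Gamma)^{(N-|\Lambda|-1)/2}$ on the set of positive definite matrices with unit diagonal \cite[Sec.~5.1]{Mu}. The maximum of $\det\Gamma$ on this set is $1$. By Laplace's method, with $Q=\beta\Gamma$,
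$$
\lim_{N\to\infty}\frac{\ln Z}{N}=\max\Big\{\frac12\ln\det Q+\frac12\tr\sJ Q:\ Q>0,\ Q_{xx}=\beta\Big\}-\frac{|\Lambda|}2\ln\beta \,.
$$
For diagonal $D$ with $D-\sJ>0$ we have
$$
\ln\det Q\leq\tr(D-\sJ)Q-|\Lambda|-\ln\det(D-\sJ) \,,
$$
with equality if and only if $Q=(D-\sJ)^{-1}$. By Step 1 in the proof of Lemma \ref{lem:comp}, there is exactly one $D$ for which this matrix has diagonal $\beta$. Therefore
$$
-\lim_{N\to\infty}\frac{\ln Z}{N}=\max_D\Big\{\frac12\ln\det(D-\sJ)-\frac\beta2\tr D\Big\}+\frac{|\Lambda|}{2}(1+\ln\beta) \,.
$$
By uniqueness, the maximizer is constant on each layer. We write it as $2+\sum J+V_n$ and take the Fourier transform in $x'$. Then the right side becomes $R^2\max_{H_V>0}\cF_L^R[V]$, where $\cF_L^R$ is $\cF_L$ with the integral over $p$ replaced by its Riemann sum.

\emph{Step 2.} We let $R\to\infty$. For each $\delta>0$, $\cF^R_L\to\cF_L$ uniformly on $\{H_V\geq\delta\}$, since there the gradient of $p\mapsto\ln\det(H_V+\omega(p))$ is uniformly bounded. Also $\cF^R_L[V]\leq\cF^R_L[V+\delta]+\beta L\delta/2$, and the same inequality holds for $\cF_L$. So $\max\cF^R_L\to\sup\cF_L$.

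\emph{Step 3.} The functional $\cF_L$ is strictly concave and continuous on $\{H_V\geq0\}$, and it tends to $-\infty$ as $|V|\to\infty$ in this set. Hence it has a unique maximizer, which is symmetric by uniqueness. If $H_V$ has the eigenvalue zero, the derivative of $t\mapsto\cF_L[V+t]$ at $t=0+$ is $+\infty$, because $\int\omega^{-1}d\mu=\infty$. So $H_{V^L}>0$, and \eqref{eq:gap} is the Euler--Lagrange equation. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
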